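\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{A short construction of minimal mass blowup solutions to the half-wave equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgiev and Li that the equation $iu_t=Du-|u|u$ on $\R^2$ has finite time blowup solutions of minimal mass, with any energy $E_0>0$ and any momentum $P_0$. The conservation laws give an approximate solution of infinite order and a polynomial bound for the flow linearized around it. A contraction then gives the solution. No localized virial estimate and no Cauchy theory for the nonlinear equation are needed. The solution lies in $H^1$ and exists for a time $c/(E_0+|P_0|)$, where $c$ is an absolute constant.
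\end{abstract}

\section{Introduction}
This paper concerns the focusing half-wave equation
\begin{equation}\label{hw}
i\partial_tu=Du-|u|u,\qquad x\in\R^2,\qquad D=\sqrt{-\Delta}.
\end{equation}
For its physical background see \cite{KLR,GL}. Regular solutions conserve the mass, the momentum and the energy,
\[
M(u)=\int|u|^2,\qquad P(u)=\int-i\nabla u\,\bar u,\qquad
E(u)=\frac12\int|D^{1/2}u|^2-\frac13\int|u|^3 .
\]
The equation is invariant under phase rotations, translations and the scaling $u\mapsto\mu u(\mu t,\mu x)$. This scaling preserves $M$ and multiplies $E$ and $P$ by $\mu$.

Let $Q>0$ be the radial ground state of $DQ+Q=Q^2$, and put $L_+=D+1-2Q$ and $L_-=D+1-Q$. We use the following results of Frank, Lenzmann and Silvestre \cite[Proposition 3.1, Theorems 3 and 4]{FLS}.
\begin{itemize}
\item[(Q1)] $Q$ maximizes $\|u\|_3^3/(\|D^{1/2}u\|_2^2\|u\|_2)$ on $H^{1/2}\setminus\{0\}$.
\item[(Q2)] $Q\in H^2$ and $Q(y)\sim\langle y\rangle^{-3}$.
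\item[(Q3)] $\ker L_+=\operatorname{span}\{\partial_1Q,\partial_2Q\}$.
\end{itemize}
By (Q1), mass and energy control the $H^{1/2}$ norm when $\|u\|_2<\|Q\|_2$. So $M(Q)$ is the least mass at which this norm can blow up.

Equation \eqref{hw} has no pseudo-conformal symmetry, and a blowup solution of this mass has to be constructed. Krieger, Lenzmann and Rapha\"el \cite{KLR} did this in dimension one, following the method of Rapha\"el and Szeftel \cite{RS}. Georgiev and Li treated dimensions two and three \cite{GL,GL3}. In this method one computes a profile of finite order term by term and modulates the solution around it. The remainder is controlled by an energy with a localized virial correction, and one concludes by a bootstrap and compactness. As far as we know, all existing proofs follow this scheme, which is also used in the recent two-bubble construction \cite{Z}. For blowup above the minimal mass in dimension one, see \cite{Park,KKP}.

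We give a different proof of the main theorem of \cite{GL}, in the following form.

\begin{thm}[Minimal mass blowup]\label{main}
There are absolute constants $c,e_0>0$ with the following property. Given $E_0>0$ and $P_0\in\R^2$, put
\[
t^*=-\frac{c}{E_0+|P_0|},\qquad \lambda^*=\frac{E_0}{4e_0}.
\]
Then \eqref{hw} has a solution $u\in C^0([t^*,0);H^1(\R^2))$ such that
\[
\|u\|_2=\|Q\|_2,\qquad E(u)=E_0,\qquad P(u)=P_0 .
\]
It blows up at time $0$. As $t\to0^-$, with constants depending on $E_0$ and $P_0$,
\begin{gather}
\Big\|u(t)-\frac{e^{i/(\lambda^*|t|)}}{\lambda^*t^2}\,Q\Big(\frac{\cdot}{\lambda^*t^2}\Big)\Big\|_2=\cO(|t|),\label{conv}\\
\|D^{1/2}u(t)\|_2^2=\frac{\|D^{1/2}Q\|_2^2+\cO(|t|)}{\lambda^*t^2}.\label{rate}
\end{gather}
\end{thm}

\begin{remark}
Theorem 1.2 of \cite{GL} asserts $L^2$ convergence to a ground state with scale $\lambda^*t^2+\cO(t^5)$, centre $\cO(t^3)$ and phase $1/(\lambda^*|t|)+\cO(t)$. This follows from \eqref{conv}, with all three error terms equal to zero. Our statement departs from the printed one in two places.

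(i) The speed $|t|^{-2}$ is printed there for $\|D^{1/2}u\|_2$, but the other conclusions allow it only for the square of this norm. Indeed, the renormalized solution $v$ has bounded energy and tends to $Q$ in $L^2$. By (Q1),
\[
\|D^{1/2}v\|_2^2\lesssim1+\|v-Q\|_3^3\lesssim 1+\|v-Q\|_2\|D^{1/2}(v-Q)\|_2^2 .
\]
So $v$ is bounded in $H^{1/2}$, and $\|D^{1/2}u\|_2\lesssim|t|^{-1}$.

(ii) The time $t^*$ is said there to be independent of $(E_0,P_0)$. Theorem \ref{main} gives one $t^*$ for each bounded set of $(E_0,P_0)$, and hence independence up to scaling. We do not prove unrestricted independence, which by scaling would require continuing solutions backwards over arbitrarily long intervals. It is not proved in \cite{GL} either: the time in Lemma 6.1 there depends on $E_0$ and $P_0$, and Theorem 7.1 there omits the clause.
\end{remark}

The proof uses one identity, \eqref{cons} below, which expresses the conservation laws in renormalized variables. It makes the profile equation solvable at every order, so a single induction replaces the computation of the correctors. It determines the parameters of the profile. After linearization, it shows that the linearized flow grows at most like a power of $1/|t|$. Since the error of the profile is smaller than every power of $|t|$, the exponent does not matter. Hence the derivative of the linearized energy need not have a sign, and the virial correction, with its commutator and coercivity estimates, is unnecessary. We also avoid the local well-posedness in $H^{1/2}(\R^2)$ invoked in \cite{GL}; for non-radial data, the theory in \cite{HW} requires $H^\sigma$ with $\sigma>3/4$.

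Several ideas come from earlier work. The form of the profile and its first order terms are those of \cite{KLR,GL}. Integrating from the blowup time against a polynomially growing linear flow is the method of Bourgain and Wang \cite{BW}; see also \cite{BCD}. In those papers the linear bound comes from the pseudo-conformal transformation and from Weinstein's work \cite{W}, whose coercivity argument we repeat in Appendix B. Expansions of arbitrary order are used to absorb polynomial losses in \cite{KMR}. Kim, Kwon and Park \cite{KKP} expand and sum to all orders an almost self-similar profile for the one-dimensional half-wave equation. Fixing a term of the modulation law by a condition on the mass of the profile appears, at leading order, in \cite{Z}.

Section 2 constructs the profile, and Section 3 chooses its parameters. Section 4 bounds the linearized flow, and Section 5 proves Theorem \ref{main}. The two appendices derive the properties of $L_\pm$ that we need from (Q1)--(Q3).

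\medskip\noindent\textbf{Notations}\\
- $(g,h)=\Re\int g\bar h$. Linearity, orthogonality and gradients are understood over $\R$. We take $\|h\|_{H^{1/2}}^2=((D+1)h,h)$.\\
- $f(z)=|z|z$. Its real differential $f'(z)$ is symmetric, smooth for $z\ne0$, and Lipschitz on $\mathbb{C}$.\\
- $W=E+\frac12M$, so that $W'(v)=Dv+v-f(v)$ and $W'(Q)=0$.\\
- $L_v=D+1-f'(v)$ and $L=L_Q$. Thus $L(h_1+ih_2)=L_+h_1+iL_-h_2$.\\
- $\Lambda=1+y\cdot\nabla$, $\Gamma=(\Gamma_0,\Gamma_1,\Gamma_2)=(\Lambda,-\partial_1,-\partial_2)$ and $(Z_0,Z_1,Z_2)=(i,\partial_1,\partial_2)$. All these operators are skew-symmetric.\\
- $\Y$ is the Fr\'echet space of smooth $g$ with $|\partial^\beta g(y)|\lesssim_\beta\langle y\rangle^{-3-|\beta|}$ for all $\beta$. It is stable under $\Gamma_j$ and $Z_j$ and lies in every $H^m$.\\
- $A\sim B$ means $A\lesssim B\lesssim A$, and $\cO(r^\infty)$ means $\cO(r^n)$ for every $n$. From now on implied constants do not depend on $P_0$ or on the small constant $c$, unless we write $\cO_{P_0}$.

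\section{Approximate Blowup Profile}
Let $p=(p_0,p_1,p_2)=(a,b)\in\R\times\R^2$ depend on time, and suppose that
\begin{equation}\label{laws}
\lambda_t=-a,\qquad\alpha_t=b,\qquad\gamma_t=1/\lambda .
\end{equation}
Write $\partial_s=\lambda\partial_t$ and $(Tv)(x)=\lambda^{-1}e^{i\gamma}v((x-\alpha)/\lambda)$. For $u=Tv$ we have
\begin{equation}\label{renorm}
u_t+iDu-if(u)=\lambda^{-1}T\big(\partial_sv+p\cdot\Gamma v+iW'(v)\big).
\end{equation}

The letter $I$ will denote any of $M,E,P_1,P_2$. We set $d_M=0$, and $d_I=1$ in the other cases. Let $v,yv\in H^2$. Invariance under phase rotations and translations gives
\begin{equation}\label{inv}
(Z_jv,I'(v))=0,\qquad L_vZ_jv=Z_jW'(v).
\end{equation}
As $M'(v)=2v$ and $P_j'(v)=-2i\partial_jv$, the first relation implies $(iW'(v),I'(v))=0$. Scaling gives $(\Lambda v,I'(v))=d_II(v)$. Therefore
\begin{equation}\label{cons}
\big(p\cdot\Gamma v+iW'(v),\,I'(v)\big)=d_I\,a\,I(v).
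\end{equation}

By Lemmas \ref{decay} and \ref{kernel}, we have $Q\in\Y$, $E(Q)=0$, $L\Lambda Q=-Q$ and $\ker L=\operatorname{span}\{Z_jQ\}$. Moreover $L^{-1}$ maps $\Y\cap(\ker L)^\perp$ to itself. So there are unique real $S_0,S_1,S_2\in\Y$ with $L_-S_j=\Gamma_jQ$ and $S_j\perp Q$. Parity in $y_1$ and $y_2$, and the positivity of $L_-$ on $Q^\perp$, give
\begin{equation}\label{gram}
(\Gamma_jQ,S_k)=(L_-S_j,S_k)=2e_j\delta_{jk}\qquad\text{with }e_j>0 .
\end{equation}
This defines the constant $e_0$ of Theorem \ref{main}. We write $S=(S_0,S_1,S_2)$.

We look for a solution $v=V(p)$ in which $p$ obeys a law $\partial_sp=\kappa(p)$. The singularity of $f$ at $0$ plays no role here. Indeed, let $p\mapsto V(p)\in\Y$ be smooth with $V(0)=Q$. By (Q2), for small $p$ the quotient $h=V/Q$ is uniformly close to $1$, and $h$ and its $p$-derivatives satisfy $|\partial_y^\beta\,\cdot\,|\lesssim\langle y\rangle^{-|\beta|}$. Hence $f(V)=Q^2f(h)$ and the entries of $f'(V)=Qf'(h)$ are smooth functions of $p$ with values in $\Y$.

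\begin{lemma}[Profile of infinite order]\label{profile}
There are smooth maps $V(p)\in\Y$ and $\kappa(p)\in\R^3$, defined near $p=0$, with $V=Q+ip\cdot S+\cO(|p|^2)$ and $\kappa=\cO(|p|^2)$, such that
\[
\Phi:=\kappa\cdot\partial_pV+p\cdot\Gamma V+iW'(V)=\cO(|p|^\infty)\quad\text{in every }H^m,
\]
and $M(V)=M(Q)+\cO(|p|^\infty)$. Moreover,
\begin{equation}\label{EP}
E(V)=\sum_{j=0}^2e_jp_j^2+\cO(|p|^4),\qquad P_j(V)=4e_jp_j+\cO(|p|^2)\quad(j=1,2).
\end{equation}
\end{lemma}

\begin{proof}
For any $V$ and $\kappa$, identity \eqref{cons} gives
\begin{equation}\label{consV}
(\kappa\cdot\partial_p+d_Ia)\,I(V)=(\Phi,I'(V)).
\end{equation}

\textbf{Step 1. Induction.} Let $n\ge2$. Suppose that $V$ and $\kappa$ are polynomials in $p$ of degree less than $n$, which begin as in the statement and satisfy
\[
\Phi=\cO(|p|^n),\qquad M(V)-M(Q)=\cO(|p|^n).
\]
For $n=2$ this holds with $V=Q+ip\cdot S$ and $\kappa=0$. Let $\Phi_n$ and $M_n$ be the Taylor terms of degree $n$ of these two errors. The coefficients of $\Phi_n$ lie in $\Y$, since $DV$ has no term of degree $n$. For $I=M$, the left side of \eqref{consV} is $\cO(|p|^{n+1})$. Hence
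\begin{equation}\label{solv}
(\Phi_n,Q)=0 .
\end{equation}

Add homogeneous polynomials $V_n$ and $\kappa_n$ of degree $n$ to $V$ and $\kappa$. This leaves the lower degrees unchanged. It adds $iLV_n+i\kappa_n\cdot S$ to $\Phi_n$, and $2(Q,V_n)$ to $M_n$. We choose
\begin{equation}\label{rec}
2e_j\kappa_{n,j}=(i\Phi_n,\Gamma_jQ)-\tfrac12\delta_{j0}M_n,\qquad
V_n=L^{-1}(i\Phi_n-\kappa_n\cdot S).
\end{equation}
This is allowed: $i\Phi_n-\kappa_n\cdot S$ is orthogonal to $iQ$ by \eqref{solv}, and to $\partial_1Q$ and $\partial_2Q$ by \eqref{gram}. The choice cancels $\Phi_n$. It also cancels $M_n$, because
\[
(Q,V_n)=-(\Lambda Q,LV_n)=-(\Lambda Q,i\Phi_n)+2e_0\kappa_{n,0}=-\tfrac12M_n .
\]

The induction preserves the relations $V(-p)=\overline{V(p)}$ and $\kappa(-p)=\kappa(p)$. Indeed, they imply that $i\Phi_n$ is real for even $n$, and that $i\Phi_n$ is imaginary and $M_n=0$ for odd $n$. By \eqref{rec}, $V_n$ is real in the first case. In the second, $\kappa_n=0$ and $V_n$ is imaginary.

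\textbf{Step 2. Summation.} Borel's lemma gives smooth $V$ and $\kappa$ with these Taylor series. Explicitly, let $\chi$ be a smooth cutoff equal to $1$ near $0$, and multiply the terms of degree $n\ge2$ by $\chi(p/\delta_n)$. Take $\delta_n$ so small that their $p$-derivatives of order less than $n$ are at most $2^{-n}$, in the first $n$ seminorms of $\Y$ and in $\R^3$ respectively, and sum. Then $\Phi$ and $M(V)-M(Q)$ are smooth in $p$ and have zero Taylor series.

Consequently
\[
E(V)=W(V)-W(Q)+\cO(|p|^\infty)=\tfrac12\big(L_-(p\cdot S),p\cdot S\big)+\cO(|p|^3).
\]
The Taylor series of $E(V)$ is even by Step 1, so the last error is $\cO(|p|^4)$. Also $P_j(V)=(2i\Gamma_jQ,ip\cdot S)+\cO(|p|^2)$. Now \eqref{gram} gives \eqref{EP}.
\end{proof}

\section{Modulation Parameters}
By scaling, it suffices to prove Theorem \ref{main} for $E_0=1$. We assume this from now on, so that $t^*=-c/(1+|P_0|)$. The constant $c$ will be decreased finitely many times. We choose the parameters by requiring that $TV(p)$ have exactly the prescribed energy and momentum.

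\begin{lemma}\label{param}
There are smooth functions $p,\lambda,\alpha,\gamma$ on $[t^*,0)$ which satisfy \eqref{laws} and
\begin{gather}
E(V(p))=\lambda,\qquad P(V(p))=\lambda P_0,\label{level}\\
|b|\le a\sim\lambda^{1/2}\sim|t|,\qquad\partial_sp=\kappa(p)+\cO(|t|^\infty),\label{size}\\
\lambda=\lambda^*t^2+\cO_{P_0}(t^4),\qquad\alpha=\cO_{P_0}(|t|^3),\qquad\gamma=\frac1{\lambda^*|t|}+\cO_{P_0}(|t|).\label{asym}
\end{gather}
\end{lemma}

\begin{proof}
Put $\lambda=r^2$ and $p=rq$. Then \eqref{level} reads $F(r,q)=(1,rP_0)$, where
\[
F(r,q)=\big(r^{-2}E(V(rq)),\ r^{-1}P(V(rq))\big).
\]
By \eqref{EP}, $F$ is smooth across $r=0$, and $F(0,q)=(\sum e_jq_j^2,4e_1q_1,4e_2q_2)$. At $r=0$ and $q=(e_0^{-1/2},0,0)$, its value is $(1,0,0)$ and $\partial_qF$ is invertible. So $F(r,q)=(1,\zeta)$ has a smooth solution $q(r,\zeta)$ near this point, for $(r,\zeta)$ in a fixed neighbourhood of $0$.

Solve $2r_t=-q_0(r,rP_0)$ with $r(0)=0$. Since $q_0\sim1$, we have $r\sim|t|$ for $t<0$. For small $c$, the point $(r,rP_0)$ therefore stays in that neighbourhood on $[t^*,0]$. This gives \eqref{level}, $\lambda_t=-a$ and the first part of \eqref{size}.

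Let $\Theta(p)=(E(V(p)),P(V(p)))$. Differentiating \eqref{level}, and using \eqref{consV}, we get
\[
\Theta'(p)\,\partial_sp=-a\Theta(p),\qquad\Theta'(p)\,\kappa(p)=-a\Theta(p)+\cO(|t|^\infty).
\]
The matrix $\Theta'(p)=\operatorname{diag}(r,1,1)\,\partial_qF$ has an inverse of norm $\cO(1/r)$. The second part of \eqref{size} follows.

Finally $q_1,q_2=\cO_{P_0}(|t|)$, so $b=\cO_{P_0}(t^2)$. Then \eqref{EP} and \eqref{level} give $q_0=e_0^{-1/2}+\cO_{P_0}(t^2)$. Integrating, $r=|t|/(2\sqrt{e_0})+\cO_{P_0}(|t|^3)$. We obtain \eqref{laws} and \eqref{asym} by setting
\[
\alpha(t)=\int_0^tb\,d\tau,\qquad
\gamma(t)=\frac1{\lambda^*|t|}+\int_0^t\Big(\frac1{\lambda(\tau)}-\frac1{\lambda^*\tau^2}\Big)d\tau .\qedhere
\]
\end{proof}

From now on $V=V(p(t))$, $U=TV$ and $\cD=\partial_s+p\cdot\Gamma$. By Lemmas \ref{profile} and \ref{param} and by \eqref{renorm}, the errors
\begin{equation}\label{errors}
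\Psi:=\cD V+iW'(V),\qquad\psi:=U_t+iDU-if(U)=\lambda^{-1}T\Psi
\end{equation}
are $\cO(|t|^\infty)$ in every $H^m$.

\section{Backwards Bounds for the Linearized Flow}
The operator $f'(U(t))$ is bounded on every $H^\sigma$ and depends continuously on $t\in[t^*,0)$. Hence the linear equation
\begin{equation}\label{lin}
w_t+iDw-if'(U)w=0
\end{equation}
has a propagator $R(t,\tau):w(\tau)\mapsto w(t)$ on every $H^\sigma$.

\begin{lemma}[Polynomial growth]\label{growth}
There is an absolute constant $k\ge0$ such that, for $\sigma=1,2$ and $t^*\le t\le\tau<0$,
\[
\|R(t,\tau)\|_{H^\sigma\to H^\sigma}\lesssim|\tau|^{-k}.
\]
\end{lemma}

\begin{proof}
We first prove such a bound for $\sigma=1/2$. By density we may assume $w,xw\in H^3$. The flow preserves this class because $[D,x_j]$ is a bounded Fourier multiplier, and this regularity justifies the computations below. With $w=T\epsilon$, equation \eqref{lin} becomes
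\[
\cD\epsilon+iL_V\epsilon=0 .
\]
We will use that $\partial_s(g,h)=(\cD g,h)+(g,\cD h)$, that $V-Q=\cO(a)$ in $\Y$, and that $L_V-L=\cO(a)$ as an operator on $L^2$.

\textbf{Step 1. The functional.} The matrix $(Z_jV,Z_lQ)$ is close to an invertible Gram matrix. So there is a unique linear decomposition
\[
\epsilon=\eta+\sum_{j=0}^2\theta_jZ_jV,\qquad\eta\perp\ker L .
\]
By \eqref{inv}, the linearized conserved quantities depend only on $\eta$:
\[
\ell_I:=(\epsilon,I'(V))=(\eta,I'(V)),\qquad \ell=(\ell_M,\ell_E,\ell_{P_1},\ell_{P_2}).
\]
With the constant $K$ of Lemma \ref{coercive}, define $X\geq0$ and $J$ by
\begin{align*}
X^2&=\|\eta\|_{H^{1/2}}^2+\lambda|\theta|^2+\lambda^{-2}|\ell|^2,\\
J&=(L_V\eta,\eta)+K(\eta,S_0)^2+\lambda|\theta|^2+\lambda^{-2}|\ell|^2 .
\end{align*}
We have $(\eta,Q)=\frac12\ell_M+\cO(aX)=\cO(aX)$. For small $c$, Lemma \ref{coercive} and the definition of $X$ therefore give
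\begin{equation}\label{equiv}
J\sim X^2,\qquad\lambda^{1/2}\|\epsilon\|_{H^{1/2}}\lesssim X\lesssim\lambda^{-1}\|\epsilon\|_{H^{1/2}} .
\end{equation}
We show that each of the four terms of $J$ has $s$-derivative $\cO(aX^2)$. Recall that $\partial_s\lambda=-a\lambda$ and $\lambda\sim a^2$.

\textbf{Step 2. The term $\lambda^{-2}|\ell|^2$.} Differentiate \eqref{cons} at $v=V$ in the direction $\epsilon$. By the equations for $\epsilon$ and $V$, the result is
\[
-(\partial_s\epsilon,I'(V))+(\Psi-\partial_sV,I''(V)\epsilon)=d_Ia\ell_I .
\]
Thus $\partial_s\ell_I=-d_Ia\ell_I+(\epsilon,I''(V)\Psi)=\cO(a\lambda X)$, and $\partial_s(\lambda^{-2}|\ell|^2)=\cO(aX^2)$.

\textbf{Step 3. The term $\lambda|\theta|^2$.} Apply $Z_j$ to the definition of $\Psi$. By \eqref{inv} and $[\Lambda,\partial_j]=-\partial_j$,
\[
(\cD+iL_V)(iV)=i\Psi,\qquad(\cD+iL_V)\partial_jV=\partial_j\Psi-a\partial_jV .
\]
Put $\mu_0=\partial_s\theta_0$, and $\mu_j=\partial_s\theta_j-a\theta_j$ for $j=1,2$. Then
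\[
\cD\eta+iL_V\eta=-\sum_j(\mu_jZ_jV+\theta_jZ_j\Psi).
\]
Pair this with $Z_lQ$, use $(\partial_s\eta,Z_lQ)=0$, and move the operators from $\eta$ to $Z_lQ$. This gives $|\mu|\lesssim X$. Hence $|\partial_s\theta|\lesssim X$ and $\partial_s(\lambda|\theta|^2)=\cO(aX^2)$. It also gives
\begin{equation}\label{eta}
\cD\eta=-iL_V\eta-\sum_j\mu_jZ_jQ+\cO(aX)\quad\text{in }H^1 .
\end{equation}

\textbf{Step 4. The term $(L_V\eta,\eta)$.} We have
\[
\partial_s(L_V\eta,\eta)=2(L_V\eta,\cD\eta)+([\cD,L_V]\eta,\eta).
\]
The first term is $\cO(aX^2)$ by \eqref{eta}, because $(L_V\eta,iL_V\eta)=0$ and $\|L_VZ_jQ\|_2\lesssim a$. Since $[\Lambda,D]=-D$,
\[
[\cD,L_V]=-aD-\big\{(\partial_s+(ay-b)\cdot\nabla)f'(V)\big\}.
\]
The braces denote multiplication by a matrix, which is $\cO(a)$ in $L^\infty$ by \eqref{size}. So the second term is $\cO(aX^2)$ as well.

\textbf{Step 5. The term $(\eta,S_0)^2$.} Since $S_0\perp Z_jQ$ and $L(iS_0)=i\Lambda Q$, equation \eqref{eta} gives
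\[
\partial_s(\eta,S_0)=(\eta,i\Lambda Q)+\cO(aX).
\]
The conservation laws control the right side. From the momentum,
\[
(\eta,i\partial_jQ)=-\tfrac12\ell_{P_j}+\cO(aX)=\cO(aX).
\]
Next, $W'(V)=ip\cdot\Gamma Q+\cO(a^2)$ in $L^2$. So from the energy and the mass,
\[
a(\eta,i\Lambda Q)-\sum_{j=1}^2b_j(\eta,i\partial_jQ)=\ell_E+\tfrac12\ell_M+\cO(a^2X)=\cO(a^2X).
\]
As $|b|\le a$, we get $(\eta,i\Lambda Q)=\cO(aX)$. Hence $\partial_s(\eta,S_0)^2=\cO(aX^2)$.

\textbf{Step 6. Conclusion.} We have shown that $|\partial_sJ|\le CaJ$ with an absolute constant $C$. So $\lambda^{-C}J$ is nondecreasing in time. For $t\le\tau$ we have $\lambda(\tau)\le\lambda(t)\le1$, and thus $J(t)\le\lambda(\tau)^{-C}J(\tau)$. Together with \eqref{equiv} and
\[
\|\epsilon\|_{H^{1/2}}\le\|w\|_{H^{1/2}}\le\lambda^{-1/2}\|\epsilon\|_{H^{1/2}},
\]
this bounds $R(t,\tau)$ on $H^{1/2}$ by a constant times a fixed power of $1/|\tau|$.

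The function $\partial_jw$ solves \eqref{lin} with the source $i\{\partial_jf'(U)\}w$. Multiplication by $\partial_jf'(U)$ has norm $\cO(\lambda^{-4})$ on $H^\sigma$ for $0\le\sigma\le2$. By Duhamel's formula, the bound on $H^{1/2}$ gives a bound on $H^{3/2}$, and then on $H^{5/2}$, with larger fixed powers. Interpolation gives the cases $\sigma=1,2$.
\end{proof}

\section{Existence of Minimal Mass Blowup Solutions}
The function $u=U+w$ solves \eqref{hw} if and only if
\begin{equation}\label{weq}
w_t+iDw-if'(U)w=iN(w)-\psi,
\end{equation}
where $N(w)=f(U+w)-f(U)-f'(U)w$.

\begin{lemma}\label{nonlin}
For $t\in[t^*,0)$ and $w,\tilde w\in H^2$,
\begin{align*}
\|N(w)\|_{H^2}&\lesssim t^{-4}\|w\|_{H^2}^2,\\
\|N(w)-N(\tilde w)\|_{H^1}&\lesssim t^{-4}\big(\|w\|_{H^2}+\|\tilde w\|_{H^2}\big)\|w-\tilde w\|_{H^1}.
\end{align*}
\end{lemma}

\begin{proof}
Since $V\in\Y$ and $|V|\sim\langle y\rangle^{-3}$, the function $U$ has no zeros and $|\nabla^jU|\lesssim\lambda^{-j}|U|$. Since $f$ is multiplicative,
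\[
N(w)=f(U)\,\nu(w/U),\qquad\nu(z)=f(1+z)-1-f'(1)z .
\]
Here $\nu(0)=0$, $\nu'(0)=0$, and $\nu'$ is Lipschitz on $\mathbb{C}$. In particular $|\nu(z)|\lesssim|z|^2$ and $|\nu'(z)|\lesssim|z|$. Apply the product and chain rules. In each term the powers of $|U|$ cancel, and a derivative falling on $U$ costs $\lambda^{-1}$. Writing $[w]=|w|+|\nabla w|$, we obtain almost everywhere
\begin{align*}
[N(w)]+|\nabla^2N(w)|&\lesssim\lambda^{-2}\big([w]^2+|w||\nabla^2w|\big),\\
[N(w)-N(\tilde w)]&\lesssim\lambda^{-1}\Big(\big([w]+[\tilde w]\big)|w-\tilde w|+\big(|w|+|\tilde w|\big)|\nabla(w-\tilde w)|\Big).
\end{align*}
Now use $H^1\subset L^4$, $H^2\subset L^\infty$ and $\lambda\sim t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. Contraction.} Let $\mathcal{B}$ be the set of $w\in C^0([t^*,0);H^1)$ such that $\|w(t)\|_{H^2}\le|t|^{k+4}$ for all $t$. Equip it with the distance
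\[
d(w,\tilde w)=\sup_t|t|^{-k-4}\|w(t)-\tilde w(t)\|_{H^1}.
\]
It is complete, because closed balls of $H^2$ are closed in $H^1$. For $w\in\mathcal{B}$ define
\[
(\mathcal{A}w)(t)=\int_t^0R(t,\tau)\big(\psi-iN(w)\big)(\tau)\,d\tau .
\]
The integrand is continuous in $L^2$ and locally bounded in $H^2$, hence continuous in $H^1$. By \eqref{errors} and Lemmas \ref{growth} and \ref{nonlin},
\[
\|(\mathcal{A}w)(t)\|_{H^2}\lesssim\int_t^0|\tau|^{-k}|\tau|^{-4}|\tau|^{2k+8}\,d\tau\le c\,|t|^{k+4}.
\]
In the same way, $d(\mathcal{A}w,\mathcal{A}\tilde w)\lesssim c\,d(w,\tilde w)$. So for a small absolute constant $c$, the map $\mathcal{A}$ is a contraction of $\mathcal{B}$. Its fixed point $w$ solves \eqref{weq}, and $u=U+w\in C^0([t^*,0);H^1)$ solves \eqref{hw}.

\textbf{Step 2. Mass, energy and momentum.} The solution $u$ is locally bounded in $H^2$. By interpolation and the equation, it is continuous in $H^{3/2}$ and $C^1$ in $H^{1/2}$. Therefore $\frac{d}{dt}I(u)=-(iE'(u),I'(u))=0$. Since $\|U\|_{H^{1/2}}\lesssim|t|^{-1}$,
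\[
|I(u)-I(U)|\lesssim t^{-2}\|w\|_{H^{1/2}}\to0\qquad\text{as }t\to0^- .
\]
We have $M(U)=M(V)\to M(Q)$, while $E(U)=1$ and $P(U)=P_0$ by \eqref{level}. So $u$ has the required mass, energy and momentum.

\textbf{Step 3. Asymptotics.} We have $T^{-1}u=V+T^{-1}w=Q+\cO(|t|)$ in $H^{1/2}$. With \eqref{asym}, this gives \eqref{rate} and $\|u-TQ\|_2\lesssim|t|$. By \eqref{asym} again, the three quantities
\[
\frac{\lambda}{\lambda^*t^2}-1,\qquad\frac{\alpha}{\lambda},\qquad\gamma-\frac1{\lambda^*|t|}
\]
are $\cO_{P_0}(|t|)$. Since $\Lambda Q$, $\nabla Q$ and $Q$ belong to $L^2$, replacing $(\lambda,\alpha,\gamma)$ by $(\lambda^*t^2,0,1/(\lambda^*|t|))$ changes $TQ$ by $\cO_{P_0}(|t|)$ in $L^2$. This proves \eqref{conv}.
\end{proof}

\appendix
\section{Regularity and decay}
\begin{lemma}\label{decay}
We have $Q\in\Y$. If $h\in H^1$ and $Lh\in\Y$, then $h\in\Y$.
\end{lemma}

\begin{proof}
For $n\ge0$, let $\Y_n$ be the space of smooth $g$ with $|\partial^\beta g|\lesssim_\beta\langle y\rangle^{-3-\min(|\beta|,n)}$ for all $\beta$. Then $\Y=\bigcap_n\Y_n$, and the product of two elements of $\Y_n$ lies in $\Y_{n+1}$.

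By the formula for the Poisson kernel, $(D+1)^{-1}$ is convolution with
\[
G(y)=\frac1{2\pi}\int_0^\infty\frac{\rho\,e^{-\rho}}{(\rho^2+|y|^2)^{3/2}}\,d\rho .
\]
Thus $G>0$, $\int G=1$ and $|\partial^\beta G(y)|\lesssim|y|^{-3-|\beta|}$. For $|y|=r\ge1$, split $G$ with a smooth cutoff at scale $r$, equal to $1$ on the ball of radius $r/4$ and supported in the ball of radius $r/2$. Put the derivatives on $g$ in the inner part, and on the kernel in the outer part. This gives
\[
|\partial^\beta(G*g)(y)|\lesssim\sup_{|z|\ge r/2}|\partial^\beta g(z)|+r^{-3-|\beta|}\|g\|_1 .
\]
So convolution with $G$ preserves the bound $|g|\lesssim\langle y\rangle^{-3}$, and it preserves each $\Y_n$.

We have $Q=G*Q^2$, and $H^m$ is an algebra for $m\ge2$. By (Q2), $Q$ therefore lies in every $H^m$, and all its derivatives are bounded. For $|\beta|\ge1$, each term of $\partial^\beta(Q^2)$ contains a derivative of $Q$ of order less than $|\beta|$. Induction on $|\beta|$, starting from (Q2), gives $Q\in\Y_0$. Induction on $n$ then gives $Q\in\Y_n$ for all $n$.

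For the second claim we treat the real and imaginary parts separately. Each satisfies $h=G*(jQh+g)$ with $j\in\{1,2\}$ and $g\in\Y$. So $h$ lies in every $H^m$. Then $Qh\in\Y_0$, whence $h\in\Y_0$. Induction on $n$ gives $h\in\Y$.
\end{proof}

\section{Coercivity of the linearized energy}
\begin{lemma}\label{kernel}
We have $E(Q)=0$ and $L\Lambda Q=-Q$. On $Q^\perp$, the form of $L$ is nonnegative and the form of $L_-$ is strictly positive. The kernel of $L$ is spanned by $iQ,\partial_1Q,\partial_2Q$. For $g\in\Y$ orthogonal to $\ker L$, there is a unique $h=L^{-1}g\in\Y$ with $Lh=g$ and $h\perp\ker L$.
\end{lemma}

\begin{proof}
By scaling, $E(Q)=(E'(Q),\Lambda Q)=-(Q,\Lambda Q)=0$. The function $Q_\mu=\mu Q(\mu\,\cdot)$ solves $DQ_\mu+\mu Q_\mu=Q_\mu^2$. Differentiating at $\mu=1$ gives $L\Lambda Q=-Q$.

By (Q1) and $E(Q)=0$, the energy is nonnegative on the sphere $M=M(Q)$. So the critical point $Q$ of $W$ minimizes $W$ on this sphere, and its Hessian $L$ is nonnegative on $Q^\perp$. Then $L_-=L_++Q$ is strictly positive on $Q^\perp$. Together with $L_-Q=0$ and (Q3), this determines $\ker L$.

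Finally, $L$ is self-adjoint and is a compact perturbation of the isomorphism $D+1:H^1\to L^2$. So its range is $(\ker L)^\perp$, and Lemma \ref{decay} gives the last claim.
\end{proof}

\begin{lemma}\label{coercive}
There is $K>0$ such that every $\eta\in H^{1/2}$ orthogonal to $\ker L$ satisfies
\[
(L\eta,\eta)+K(\eta,Q)^2+K(\eta,S_0)^2\ge K^{-1}\|\eta\|_{H^{1/2}}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise, for each $K=n$ there is a counterexample $\eta_n$ with $\|\eta_n\|_{H^{1/2}}=1$. A subsequence converges weakly to some $\eta$, which is orthogonal to $\ker L$, $Q$ and $S_0$. We have
\[
1-(f'(Q)\eta_n,\eta_n)=(L\eta_n,\eta_n)<1/n .
\]
By Rellich's theorem and the decay of $Q$, it follows that $(f'(Q)\eta,\eta)\ge1$. So $\eta\ne0$ and $(L\eta,\eta)\le0$.

Since $L\ge0$ on $Q^\perp$, the Cauchy--Schwarz inequality for this form gives $L\eta\in\R Q$. Both $\eta$ and $\Lambda Q$ are orthogonal to $\ker L$, so $\eta\in\R\Lambda Q$. But $(\Lambda Q,S_0)=2e_0>0$ and $(\eta,S_0)=0$. Hence $\eta=0$, a contradiction.
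\end{proof}

\end{document}
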